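\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\wh}[1]{\widehat{#1}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\TAQ}{TAQ}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator*{\holim}{holim}
\DeclareMathOperator*{\hocolim}{hocolim}

\title[The Bousfield-Kuhn functor and linearization]{The Bousfield-Kuhn functor and linearization: a short proof of the Behrens-Rezk theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

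\begin{document}

\begin{abstract}
We give a short proof of the theorem of Behrens and Rezk which identifies the Bousfield-Kuhn functor of an odd sphere with the topological Andr\'e-Quillen cohomology of its $K(h)$-local cochains. The proof linearizes the values of a functor on the cartesian powers of a space. This operation fixes product preserving functors, and kills every layer of the Goodwillie tower except the first. No Morava $E$-theory, Koszul duality, or chain rule is needed.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Quillen \cite{Quillen} and Sullivan \cite{Sullivan}, the rational homotopy groups of a simply connected finite complex are dual to the derived indecomposables of its rational cochain algebra. Behrens and Rezk \cite{BR} found an analog of this fact for spheres at every positive chromatic height. This paper gives a short proof of their theorem.

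Let $p$ be a prime, let $h \ge 1$, and write $K = K(h)$ and $T = T(h)$. Let $\Phi_T$ be the Bousfield-Kuhn functor, and put $\Phi(X) = \Phi_T(X)_K$. For a pointed space $X$, the \emph{comparison map} of \cite[\S6]{BR} is a natural map
$$ c^{S_K} : \Phi(X) \rightarrow \TAQ_{S_K}(S_K^{X_+}) $$
to the topological Andr\'e-Quillen cohomology of the cochains of $X$ with values in the $K$-local sphere. We prove the following (Theorem~\ref{thm:main}).

\begin{thm*}[{\cite[Thm.~8.1]{BR}}]
For every odd $q \ge 1$, the comparison map is an equivalence for $X = S^q$.
\end{thm*}

In fact we show that for every finite complex $X$ the comparison map is equivalent to the map
$$ \Phi(X) \rightarrow \Phi_\infty(X) := \holim_k \Phi(P_k(\Id)(X)) $$
given by the Goodwillie tower of the identity (Theorem~\ref{thm:general}). As in all earlier treatments, the case of spheres then follows from the convergence theorem of Arone and Mahowald \cite{AM}. The identification with $\Phi_\infty$ is also known \cite{BRsurvey}, \cite{Heuts}, \cite{BehrensMalin}; our contribution is its proof.

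We know of three earlier arguments. The original one \cite{BR} computes $\TAQ$ of the cochains of $QX$ using power operations in Morava $E$-theory, and then plays two Weiss towers against each other. Heuts \cite{Heuts} obtains the result from his theory of Goodwillie towers of $\infty$-categories, applied to $v_h$-periodic spaces. The third is due to Arone and Ching. It is sketched in \cite[\S9]{BRsurvey}, and Behrens and Malin \cite[\S6]{BehrensMalin} give a concise account of it. This account is the shortest we know, and the closest to the present paper. It determines the derivatives of $\Phi$ as a right module over the spectral Lie operad, and for this and the remaining steps it relies on the chain rule of Blans and Blom, the Koszul duality for right modules of Malin and Taggart, and the fake Taylor tower of Arone and Ching.

Our argument uses none of these theories. It never identifies the derivatives of any functor, and it puts no filtration on $\TAQ$. To a reduced functor $F$ from pointed spaces to $K$-local spectra we attach a new functor $\Lambda F$, with a map $\Lambda F \rightarrow F$, by linearizing $I \mapsto F(X^I)$ as a functor of the finite pointed set $I$. The operation $\Lambda$ commutes with all limits, and has the following properties.
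\begin{enumerate}
\item It does not change functors which preserve products, such as $\Phi$ and $\Phi_\infty$.
\item It kills the functors $X \mapsto (W \wedge X^{\wedge j})_K$ for $j \ge 2$. By Tate vanishing, it therefore kills the layers of $\Phi_\infty$ above the first.
\item On finite complexes, it turns the first layer $(\Sigma^\infty X)_K$ into $\TAQ_{S_K}(S_K^{X_+})$.
\end{enumerate}
Hence
$$ \Phi_\infty(X) \simeq \Lambda \Phi_\infty(X) \simeq \Lambda (\Sigma^\infty -)_K(X) \simeq \TAQ_{S_K}(S_K^{X_+}). $$

The ingredients have a history. Prolonging functors on finite pointed sets to spheres is Segal's construction \cite{Segal}. Its relation to Andr\'e-Quillen theory is due to Pirashvili and Richter \cite{PirashviliRichter} and to Basterra and McCarthy \cite{BasterraMcCarthy}. The vanishing in (2) is a homotopical form of Pirashvili's lemma \cite{Pirashvili}, and is dual to a familiar lemma of Goodwillie \cite[\S3]{CalcIII}. Inverse limits of suspensions like those defining $\Lambda$ are central to Kuhn's work \cite{KuhnTate}, and all three earlier proofs use Tate vanishing. That convergence of the tower is inherited by products of finite complexes was shown in \cite{BRsurvey}. What we have not found in the literature is the step of applying $\Lambda$ to the Goodwillie tower itself.

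\subsection*{Organization of the paper.}$\quad$

Section~\ref{sec:recollections} states the results on $\Phi$ and on Goodwillie calculus which we quote. All of them predate \cite{BR}.

Section~\ref{sec:linearization} constructs $\Lambda$ and proves the vanishing lemma.

Section~\ref{sec:comparison} recalls the comparison map and expresses it in terms of $\Lambda$.

Section~\ref{sec:powers} shows that $\Phi_\infty$ preserves cartesian powers.

Section~\ref{sec:main} proves the main theorem.

\subsection*{Conventions.}$\quad$
\begin{itemize}
\item $\Top_*$ and $\Sp_K$ are the $\infty$-categories of pointed spaces and of $K$-local spectra. All limits and colimits are homotopy limits and colimits. A functor is \emph{reduced} if its value on a point is trivial.

\item $(-)_K$ is $K$-localization, and $\Sigma^\infty_K X = (\Sigma^\infty X)_K$.

\item $\Gamma \subset \Top_*$ is the full subcategory of finite pointed sets.

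\item For pointed spaces $A$ and $X$ we write $X^A = \Map_*(A,X)$. Thus $X^{S^n} = \Omega^n X$, and if $I \in \Gamma$ has $m$ elements besides the basepoint, then $X^I$ is the cartesian power $X^m$.
\end{itemize}

\section{Recollections on the Bousfield-Kuhn functor and Goodwillie calculus}\label{sec:recollections}

\subsection*{The Bousfield-Kuhn functor.}

We need two properties of $\Phi: \Top_* \rightarrow \Sp_K$ \cite{Bousfield}, \cite{Kuhn}. It preserves finite limits, and there is a natural equivalence
$$ \Phi(\Omega^\infty Z) \simeq Z_K $$
for spectra $Z$. In particular, the map $Y \rightarrow QY$ induces a natural transformation
$$ \eta: \Phi \rightarrow \Sigma^\infty_K. $$

\subsection*{Goodwillie calculus.}

The following basic facts concern functors $\Top_* \rightarrow \Top_*$.
\begin{enumerate}
\item[(G1)] The functor $P_jF$ is $j$-excisive, and $P_j$ commutes with finite products. If $F$ is $n$-excisive, then $F \rightarrow P_jF$ is an equivalence for all $j \ge n$ \cite[\S1]{CalcIII}.

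\item[(G2)] A map $F \rightarrow G$ is an \emph{agreement to order $k$} if there is a constant $c$ such that, for all large $r$ and all $r$-connected $Y$, the map $F(Y) \rightarrow G(Y)$ is $((k+1)r-c)$-connected. In this case $P_jF \rightarrow P_jG$ is an equivalence for $j \le k$. The map $\Id \rightarrow P_k(\Id)$ is an agreement to order $k$ \cite[4.3]{CalcII}, \cite[\S1]{CalcIII}.

\item[(G3)] If a functor of $m$ variables is $k$-excisive in each variable, then its diagonal is $mk$-excisive \cite[Prop.~3.4]{CalcII}.

\item[(G4)] The map $\Id \rightarrow P_1(\Id)$ is the map $\Id \rightarrow Q$. The fiber of $P_j(\Id) \rightarrow P_{j-1}(\Id)$ is
$$ Y \mapsto \Omega^\infty \big( (\partial_j \wedge Y^{\wedge j})_{h\Sigma_j} \big) $$
for some spectrum $\partial_j$ with an action of $\Sigma_j$ \cite{CalcIII}.
\end{enumerate}
Define
$$ \Phi_k := \Phi \circ P_k(\Id), \qquad \Phi_\infty := \holim_k \Phi_k. $$
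These functors are reduced. By (G4) we have $\Phi_1 \simeq \Sigma^\infty_K$, and $\eta$ is the composite
$$ \Phi \rightarrow \Phi_\infty \rightarrow \Phi_1. $$

\subsection*{Two theorems of chromatic homotopy theory.}

\begin{thm}[Tate vanishing \cite{GreenleesSadofsky}, \cite{HoveySadofsky}, \cite{KuhnTate}]\label{thm:tate}
For a spectrum $Z$ with an action of a finite group $G$, the norm gives a natural equivalence
$$ (Z_{hG})_K \xrightarrow{\simeq} (Z_K)^{hG}. $$
\end{thm}

Together with (G4), this gives for $j \ge 2$ a natural fiber sequence
\begin{equation}\label{eq:layer}
\big( (\partial_j \wedge Y^{\wedge j})_K \big)^{h\Sigma_j} \rightarrow \Phi_j(Y) \rightarrow \Phi_{j-1}(Y).
\end{equation}

\begin{thm}[Arone-Mahowald \cite{AM}; see also {\cite[Thm.~8.9]{Kuhn}}]\label{thm:AM}
For $q \ge 1$ odd and $k \ge p^h$, the map $\Phi(S^q) \rightarrow \Phi_k(S^q)$ is an equivalence.
\end{thm}

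\section{Linearization}\label{sec:linearization}

\subsection*{Definitions.}

Let $N : \Top_*^\op \rightarrow \Sp_K$ be reduced. The pushout square defining $\Sigma A$ induces a map
\begin{equation}\label{eq:transition}
N(\Sigma A) \rightarrow \Omega N(A).
\end{equation}
Using its adjoint to define transition maps, we set
$$ \lambda(N) := \holim_n \Sigma^n N(S^n). $$
Let $\epsilon: \lambda(N) \rightarrow N(S^0)$ be the projection. If the maps (\ref{eq:transition}) are all equivalences, then so is $\epsilon$.

The $\infty$-category $\Top_*$ is freely generated by $\Gamma$ under sifted colimits \cite[\S5.5.8]{HTT}. Thus every functor $M : \Gamma^\op \rightarrow \Sp_K$ has an essentially unique extension $\wh{M}$ to $\Top_*^\op$ which carries sifted colimits of spaces to limits. If $M$ carries finite wedges to products, then $\wh{M}$ carries all colimits to limits \cite[Prop.~5.5.8.15]{HTT}. Explicitly, $\wh{M}$ is the right Kan extension
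$$ \wh{M}(A) = \holim_{I \rightarrow A,\ I \in \Gamma} M(I), $$
and $\wh{M}(|A_\bullet|) \simeq \Tot M(A_\bullet)$ for a simplicial finite pointed set $A_\bullet$. For any $N : \Top_*^\op \rightarrow \Sp_K$ there is a natural map
\begin{equation}\label{eq:unit}
N \rightarrow \wh{N|_\Gamma}.
\end{equation}
It is the identity on $\Gamma$, and it is an equivalence if $N$ carries sifted colimits to limits.

\begin{defn}
The \emph{linearization} of a reduced functor $M : \Gamma^\op \rightarrow \Sp_K$ is
$$ \Lambda(M) := \lambda(\wh{M}). $$
For a reduced functor $F: \Top_* \rightarrow \Sp_K$ and a pointed space $X$, we write
$$ \Lambda F(X) := \Lambda\big( I \mapsto F(X^I) \big). $$
It comes with a natural map $\epsilon: \Lambda F(X) \rightarrow F(X)$.
\end{defn}

\subsection*{Properties of linearization.}

\begin{lem}\label{lem:formal}
The functor $\Lambda$ preserves all limits. If $M$ carries finite wedges to products, then $\epsilon: \Lambda(M) \rightarrow M(S^0)$ is an equivalence.
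\end{lem}

\begin{proof}
Right Kan extension, evaluation at $S^n$, the equivalence $\Sigma^n$, and $\holim_n$ all preserve limits. If $M$ carries finite wedges to products, then $\wh{M}$ carries pushouts to pullbacks, so the maps (\ref{eq:transition}) for $\wh{M}$ are equivalences.
\end{proof}

\begin{lem}\label{lem:vanishing}
Suppose that $B : \Gamma^\op \times \Gamma^\op \rightarrow \Sp_K$ is reduced in each variable separately, and let $M(I) = B(I,I)$. Then $\Lambda(M) \simeq 0$.
\end{lem}

\begin{proof}
Extend $B$ in both variables, by
$$ \wh{B}(A,A') = \holim_{I \rightarrow A}\ \holim_{J \rightarrow A'} B(I,J). $$
This functor is reduced in each variable, and carries sifted colimits in each variable to limits. The diagonal of a sifted category is cofinal, so $A \mapsto \wh{B}(A,A)$ also carries sifted colimits to limits. Therefore $\wh{M}(A) \simeq \wh{B}(A,A)$.

Write $\Sigma A$ as the union of two cones $C_+$ and $C_-$ which meet in $A$. The inclusions of subspaces give a map from the left square to the right square below.
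$$
\xymatrix@C-1em{
(A,A) \ar[r] \ar[d] & (C_+,A) \ar[d] && (A,A) \ar[r] \ar[d] & (C_+,C_+) \ar[d] \\
(A,C_-) \ar[r] & (C_+,C_-) && (C_-,C_-) \ar[r] & (\Sigma A, \Sigma A)
}
$$
Apply $\wh{B}$. In both squares the two off-diagonal vertices become zero, and the map at $(A,A)$ is the identity. Comparing the last vertex of each square with the pullback of the other three, we obtain a commutative diagram
$$
\xymatrix{
\wh{B}(\Sigma A, \Sigma A) \ar[r] \ar[d] & \Omega \wh{B}(A,A) \ar[d]^{\simeq} \\
\wh{B}(C_+,C_-) \ar[r] & \Omega \wh{B}(A,A)
}
$$
whose top arrow is the map (\ref{eq:transition}) for $\wh{M}$. Since $\wh{B}(C_+,C_-) \simeq 0$, this arrow is null. So every transition map in the tower defining $\Lambda(M)$ is null, and the limit vanishes by the Milnor sequence.
\end{proof}

\section{The comparison map}\label{sec:comparison}

\subsection*{The definition of the comparison map.}

Put $R = S_K$, and write $Z^\vee = F_R(Z,R)$ for the dual of an $R$-module $Z$. The augmentation ideal $R^X$ of $R^{X_+}$ is a non-unital commutative $R$-algebra. The $\infty$-category of such algebras is tensored over pointed spaces, and Basterra and McCarthy \cite{BasterraMcCarthy} identify topological Andr\'e-Quillen homology as
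$$ \TAQ^R(R^{X_+}) \simeq \hocolim_n \Omega^n (S^n \otimes R^X). $$
If we define $C_X: \Top_*^\op \rightarrow \Sp_K$ by $C_X(A) = (A \otimes R^X)^\vee$, then dualizing gives
\begin{equation}\label{eq:TAQ}
\TAQ_R(R^{X_+}) \simeq \lambda(C_X).
\end{equation}
The evaluation maps $X^A \rightarrow X$ at the points of $A$ assemble to a map of algebras
$$ A \otimes R^X \rightarrow R^{(X^A)}, $$
natural in $A$. Denote its adjoint by
$$ \kappa: \Sigma^\infty_K (X^A) \rightarrow C_X(A). $$

In \cite[\S6]{BR}, one applies $\hocolim_n \Omega^n$ to the composites
$$ S^n \otimes R^X \rightarrow R^{\Omega^n X} \xrightarrow{\eta^*} R^{\Phi(\Omega^n X)} $$
and uses $\Phi\Omega \simeq \Omega\Phi$ to get a map $\TAQ^R(R^{X_+}) \rightarrow R^{\Phi(X)}$. The comparison map is defined to be its adjoint. Taking adjoints termwise, we see that $c^{S_K}$ is the composite
\begin{equation}\label{eq:comparison}
\Phi(X) \xleftarrow[\simeq]{\epsilon} \lambda\big(\Phi(X^{-})\big) \xrightarrow{\eta} \lambda\big(\Sigma^\infty_K (X^{-})\big) \xrightarrow{\kappa} \lambda(C_X).
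\end{equation}

\subsection*{The comparison map as a linearization.}

Since $\Phi$ preserves finite products, the functor $I \mapsto \Phi(X^I)$ carries finite wedges to products. By Lemma~\ref{lem:formal}, the map $\epsilon: \Lambda\Phi(X) \rightarrow \Phi(X)$ is an equivalence.

\begin{prop}\label{prop:comparison}
Suppose that $\Sigma^\infty_K X$ is dualizable in $\Sp_K$. Then there is a natural equivalence
$$ \Lambda \Sigma^\infty_K(X) \simeq \TAQ_{S_K}(S_K^{X_+}) $$
under which $c^{S_K}$ is the composite
$$ \Phi(X) \xleftarrow[\simeq]{\epsilon} \Lambda\Phi(X) \xrightarrow{\Lambda\eta} \Lambda\Sigma^\infty_K(X). $$
\end{prop}

\begin{proof}
The functor $A \mapsto A \otimes R^X$ preserves colimits, and sifted colimits of algebras are computed on underlying modules \cite[Cor.~3.2.3.2]{HA}. Hence $C_X$ carries sifted colimits to limits, and (\ref{eq:unit}) is an equivalence for $N = C_X$.

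Suppose that $I \in \Gamma$ has $m$ elements besides the basepoint. Then $I \otimes R^X$ is the coproduct of $m$ copies of $R^X$, and $I \otimes R^X \rightarrow R^{(X^I)}$ is the map of augmentation ideals induced by the K\"unneth map
$$ (R^{X_+})^{\wedge_R m} \rightarrow R^{(X^m)_+}. $$
By dualizability, this map is a $K$-equivalence and $\Sigma^\infty_K(X^m)$ is its own double dual. As $(-)^\vee$ inverts $K$-equivalences, $\kappa$ is an equivalence on $\Gamma$.

The naturality of (\ref{eq:unit}) now gives a commutative diagram
$$
\xymatrix{
\lambda\big(\Phi(X^{-})\big) \ar[r]^-{\eta} \ar[d] &
\lambda\big(\Sigma^\infty_K (X^{-})\big) \ar[r]^-{\kappa} \ar[d] &
\lambda(C_X) \ar[d]^{\simeq} \\
\Lambda\Phi(X) \ar[r]_-{\Lambda\eta} &
\Lambda\Sigma^\infty_K(X) \ar[r]^-{\simeq}_-{\Lambda\kappa} &
\Lambda(C_X|_\Gamma)
}
$$
whose left vertical arrow commutes with the equivalences $\epsilon$ to $\Phi(X)$. The result follows from (\ref{eq:TAQ}) and (\ref{eq:comparison}).
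\end{proof}

\section{The Goodwillie tower on cartesian powers}\label{sec:powers}

The individual functors $\Phi_k$ do not preserve products. An interchange of limits shows that this defect disappears in $\Phi_\infty$.

\begin{prop}\label{prop:powers}
For every pointed space $X$, the functor $I \mapsto \Phi_\infty(X^I)$ carries finite wedges in $\Gamma$ to products.
\end{prop}

\begin{proof}
For $I \in \Gamma$, with $m$ elements besides the basepoint, define endofunctors of $\Top_*$ by
$$ F^I(Y) = Y^I, \qquad G^I_k(Y) = P_k(\Id)(Y^I). $$
The maps $G^I_k \rightarrow P_jG^I_k \leftarrow P_jF^I$ induce maps, natural in $I$,
$$
\Phi_\infty(X^I) = \holim_k \Phi\big(G^I_k(X)\big) \xrightarrow{\alpha} \holim_{j,k} \Phi\big((P_jG^I_k)(X)\big) \xleftarrow{\beta} \holim_j \Phi\big((P_jF^I)(X)\big).
$$

Taking the product with a fixed space preserves pushouts. So the functor
$$ (Y_1, \ldots, Y_m) \mapsto P_k(\Id)(Y_1 \times \cdots \times Y_m) $$
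is $k$-excisive in each variable, and $G^I_k$ is $mk$-excisive by (G3). For fixed $k$, the map $G^I_k \rightarrow P_jG^I_k$ is therefore an equivalence for all $j \ge mk$. Taking the limit over $j$ first, we find that $\alpha$ is an equivalence.

If $Y$ is $r$-connected, so is $Y^I$. By (G2), $F^I \rightarrow G^I_k$ is an agreement to order $k$. For fixed $j$, the map $P_jF^I \rightarrow P_jG^I_k$ is therefore an equivalence for all $k \ge j$. Taking the limit over $k$ first, we find that $\beta$ is an equivalence.

Finally, $I \mapsto F^I$ carries finite wedges to products, and $P_j$, $\Phi$, and $\holim_j$ preserve finite products. Thus the source of $\beta$ carries finite wedges in the variable $I$ to products, and hence so does $\Phi_\infty(X^I)$.
\end{proof}

\section{The comparison map on odd spheres}\label{sec:main}

We can now prove the theorem of Behrens and Rezk.

\begin{thm}\label{thm:main}
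For every odd $q \ge 1$, the map
$$ c^{S_K}: \Phi(S^q) \rightarrow \TAQ_{S_K}(S_K^{S^q_+}) $$
is an equivalence.
\end{thm}

The key point is that the Goodwillie tower becomes constant after linearization.

\begin{lem}\label{lem:constant}
For every pointed space $X$, the map $\Lambda\Phi_\infty(X) \rightarrow \Lambda\Phi_1(X)$ is an equivalence.
\end{lem}

\begin{proof}
Let $j \ge 2$, and put $H_j(Y) = (\partial_j \wedge Y^{\wedge j})_K$. The functor $I \mapsto H_j(X^I)$ is the diagonal of
$$ B(I,J) = \big( \partial_j \wedge X^I \wedge (X^J)^{\wedge (j-1)} \big)_K, $$
which is reduced in each variable because $j \ge 2$. By Lemma~\ref{lem:vanishing}, $\Lambda H_j(X) \simeq 0$.

Since $\Lambda$ preserves limits, it commutes with fibers and with homotopy fixed points. Applying it to (\ref{eq:layer}) gives a fiber sequence
$$ \big(\Lambda H_j(X)\big)^{h\Sigma_j} \rightarrow \Lambda\Phi_j(X) \rightarrow \Lambda\Phi_{j-1}(X) $$
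whose first term is zero. So all the maps in the tower $\{\Lambda\Phi_j(X)\}_{j \ge 1}$ are equivalences. The limit of this tower is $\Lambda\Phi_\infty(X)$, again because $\Lambda$ preserves limits.
\end{proof}

\begin{thm}\label{thm:general}
Suppose that $\Sigma^\infty_K X$ is dualizable in $\Sp_K$, as it is when $X$ is a finite complex. Then the comparison map factors naturally as
$$ \Phi(X) \rightarrow \Phi_\infty(X) \xrightarrow{\simeq} \TAQ_{S_K}(S_K^{X_+}). $$
\end{thm}

\begin{proof}
Apply $\Lambda$ to the factorization $\Phi \rightarrow \Phi_\infty \rightarrow \Phi_1 \simeq \Sigma^\infty_K$ of $\eta$. We get a commutative diagram
$$
\xymatrix{
\Lambda\Phi(X) \ar[r] \ar[d]_{\epsilon}^{\simeq} &
\Lambda\Phi_\infty(X) \ar[r]^{\simeq} \ar[d]_{\epsilon}^{\simeq} &
\Lambda\Sigma^\infty_K(X) \\
\Phi(X) \ar[r] & \Phi_\infty(X)
}
$$
The middle vertical arrow is an equivalence by Proposition~\ref{prop:powers} and Lemma~\ref{lem:formal}, and the top right arrow is an equivalence by Lemma~\ref{lem:constant}. By Proposition~\ref{prop:comparison}, the top right term is $\TAQ_{S_K}(S_K^{X_+})$, and the route to it from $\Phi(X)$ along the top row is $c^{S_K}$.
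\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:AM}, the map $\Phi(S^q) \rightarrow \Phi_\infty(S^q)$ is an equivalence. Apply Theorem~\ref{thm:general} with $X = S^q$.
\end{proof}

\begin{rmk}
The Arone-Mahowald theorem is used only in the last step. Some input specific to spheres is unavoidable there, since the tower fails to converge on other finite complexes, such as wedges of spheres \cite{BrantnerHeuts}.
\end{rmk}

\begin{rmk}
The properties of $\Phi$ recalled in Section~\ref{sec:recollections}, and Theorems~\ref{thm:tate} and~\ref{thm:AM}, also hold with $T$ in place of $K$ \cite{Kuhn}, \cite{KuhnTate}, \cite{AM}. We used no other special property of $K$-localization. The same proof therefore gives Theorems~\ref{thm:main} and~\ref{thm:general} for $\Phi_T$ and $S_T$ (compare \cite{Heuts}).
\end{rmk}

\end{document}
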